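# On irreducible maps with small faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar maps in which every cycle of length at most $d$ bounds a face. When all faces have degree at least $d$, these are the $d$-irreducible maps enumerated by Bouttier and Guitter. We lower this bound on the degrees. For odd $d\ge5$, we give an explicit formula which also allows faces of degree $d-1$, and we show that the generating function remains algebraic when the degrees are bounded. For $d\ge10$, we prove that the resulting bound $2\lfloor d/2\rfloor$ is optimal: one degree lower, the generating function is transcendental. Both results follow from a closed system of equations, valid whenever the degrees exceed $5d/6$.

## 1. Introduction

### 1.1. General introduction

Counting planar maps without short separating cycles is a problem which goes back to Tutte [1] for triangulations, and to Mullin and Schellenberg [2] for quadrangulations. Bernardi and Fusy [3] enumerated maps of arbitrary girth. Bouttier and Guitter [4] then treated $d$-irreducible maps, which have girth at least $d$ and whose $d$-cycles all bound faces. Their formula has since been extended to several boundaries [5], to higher genus [6] and to tight maps [6, 7].

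In all these results, no face is shorter than the cycles under control. Yet the requirement that short cycles bound faces makes sense without this hypothesis, and it is in that form that it governs the existence of grand Schnyder woods [8]. The closest enumerative result is that of Gao, Wanless and Wormald on 5-connected triangulations [9]. There, 4-cycles are controlled in the presence of triangles, but those surrounding two triangles are retained.

Our purpose is to find how far the hypothesis on the degrees can be relaxed. We shall see that small faces turn the problem into a loop model, which is algebraic only in its first instance.

### 1.2. Definitions

Maps are planar and rooted, and may have loops and multiple edges. The *outer face* lies to the right of the root, and the other faces are *inner*. A *cycle* is a simple closed path, and its *interior* is the side not containing the outer face. We call a map *$d$-facial* if the interior of every cycle of length at most $d$ is a face.

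Given $1\le g\le d$, let $F_n$ be the generating function of $d$-facial maps with outer degree $n$ whose inner faces have degree at least $g$, with a weight $x_j$ per inner face of degree $j$. We set $F_0=1$ and $F(t)=\sum_nF_nt^n$. For $g=d$, $F_n$ is the series $F_n^{(d)}$ of [4].

We use the linear forms
$$\langle x^n\rangle=F_n,\qquad \langle\!\langle x^iy^j\rangle\!\rangle=F_iF_j,\qquad \langle x^n\rangle_0={\rm Cat}(n/2),$$
where Catalan numbers of noninteger index vanish. The Chebyshev polynomials $U_0=1$, $U_1=x$, $U_{j+1}=xU_j-U_{j-1}$ are orthonormal for $\langle\cdot\rangle_0$.

### 1.3. Overview of the main results

Let first $d=2b+1\ge5$ and $g=d-1$. Write $u=x_{d-1}$, $z=x_d$ and $v=z/(1+u)$. Our formula involves $d+3$ auxiliary series $R,S,\lambda,e,N_0,\dots,N_{d-2}$. From them we define
$$\xi(\zeta)=\zeta+S+\frac R\zeta-\frac{R\lambda}{1-\lambda\zeta},\qquad \eta=\frac{\lambda}{1+2S\lambda},\qquad \Phi(x)=\sum_{j>d}\frac{x_j}{j}x^j+\frac{e\,x^{d+1}}{1-2\eta x},$$
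and $N_k=-[\zeta^{-k-1}]\,\Phi'(\xi(\zeta))$ for $k\ge d-1$, everything being expanded in powers of $\lambda$. With $q=U_{b+1}-vU_b-uU_{b-1}$, we also put
$$\pi_0(\theta)=\Big\langle\frac{x^bU_b}{1-\theta x}\Big\rangle,\qquad \pi_1(\theta)=\Big\langle\frac{x^{b+1}q}{1-\theta x}\Big\rangle,\qquad G(\theta)=1-uv\theta-uv^2\,\frac{\pi_0(\theta)}{\pi_1(\theta)} .$$

**Theorem 1.** *For odd $d\geq5$ and $g=d-1$, we have*
$$F_n=[\zeta^{-1}]\ \xi(\zeta)^n\,\xi'(\zeta)\sum_{k\ge0}N_k\left(\frac1{\zeta^{k+1}}+\Big(\frac{\lambda}{1-\lambda\zeta}\Big)^{k+1}\right).\tag{1.1}$$
*The auxiliary series satisfy the following system, in which all $F_n$ are replaced by (1.1):*
$$F_n={\rm Cat}(n/2)+u\,\delta_{n,d-1}+z\,\delta_{n,d}\qquad(0\le n\le d),\tag{1.2}$$
$$\Big\langle\!\!\Big\langle\frac{x}{1-\eta(x+y)}\Big\rangle\!\!\Big\rangle=-\frac{G'(2\eta)}{G(2\eta)},\qquad e=\frac{uvz}{2\,G(2\eta)\,\pi_1(2\eta)^2}.\tag{1.3}$$
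*They form its unique power series solution in which $R$ and $N_0$ have constant term $1$ and the others constant term $0$. If the face degrees are bounded, then $F(t)$ and all $F_n$ are algebraic.*

At $u=0$ we get $\lambda=e=0$, and (1.1) becomes the main formula of [4, Sect. 3.4], with $N_0=1$ and $N_k=-V_k^{(d)}$ for $k\geq1$. The next result shows that algebraicity goes no further.

**Theorem 2.** *Let $d=8$ or $d\ge10$. Allow only the two inner degrees $2\lfloor d/2\rfloor-1$ and $d+2$, with weights $u$ and $s$. Then $F(t)$ is transcendental over $\mathbb C(t,u,s)$.*

For $g=d$ and bounded degrees, the formula of [4] expresses $F(t)$ as a finite combination of path generating functions with algebraic parameters. We thus obtain a complete classification for these values of $d$.

**Corollary.** *Let $d=8$ or $d\geq10$, and $g\le d$. The series $F(t)$ is algebraic for every finite set of allowed degrees $\ge g$ if and only if $g\ge2\lfloor d/2\rfloor$.*

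The enumeration itself can be carried out in the much wider range
$$3\,(g-\lfloor d/2\rfloor)>d,\tag{1.4}$$
which contains all $g>5d/6$.

**Theorem 3.** *Under (1.4), there are a rational function $V(x)$ and a matrix $K(x,y)$ of polynomials such that*
$$\sum_{i+j=n-1}F_iF_j=\langle x^nV'(x)\rangle+\langle\!\langle x^n\,\partial_x\log\det K(x,y)\rangle\!\rangle-\sum_{j>d}x_jF_{n+j-1}\qquad(n\ge0).\tag{1.5}$$
*Both are given explicitly in Sect. 4 in terms of finitely many auxiliary series. These series and the $F_n$ are determined by (1.5) and the conditions (3.3)–(3.5), whose left-hand sides are evaluated by (4.2)–(4.3).*

### 1.4. Outline of the paper

Sect. 2 explains the difficulty on an example. Sect. 3 develops a substitution approach which tolerates small faces, at the price of introducing signed "long edges". These are eliminated in Sect. 4, which proves Theorem 3. Theorems 1 and 2 are proved in Sects. 5 and 6. Sect. 7 lists what remains open.

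## 2. A first simple case

This section serves only as motivation. Take $d=5$, with quadrangles of weight $u$ and pentagons of weight $z$. Let a quadrangle share two consecutive edges with one pentagon, and its other two edges with another. We get two overlapping 5-cycles, and the union of their interiors has perimeter 6. Outermost short cycles are therefore no longer disjoint, and the substitution of [4] breaks down.

We shall erase only certain short cycles, and remove the others by inclusion-exclusion over pairs of adjacent faces. Marked pairs assemble into chains. Open chains behave as additional faces, and account for the last term of $\Phi$. For instance, $6e=3uz^2+\cdots$ starts with the three rootings of the above hexagon. Closed chains behave as loops, with a weight $\eta=uz+\cdots$ per link.

As a check, expanding (1.1)–(1.3) gives $[z^2]F_6=3+6u+15u^2+O(u^3)$, in agreement with a direct listing of the maps.

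## 3. Approach by substitution

### 3.1. Taut sets

In this subsection, edges have arbitrary positive integer lengths. For a set $\mathcal X$ of inner faces, let $c(\mathcal X)$ be the total length of the edges having exactly one side in $\mathcal X$. As for any cut function,
$$c(\mathcal X\cap\mathcal Y)+c(\mathcal X\cup\mathcal Y)\le c(\mathcal X)+c(\mathcal Y),\qquad c(\mathcal X\setminus\mathcal Y)+c(\mathcal Y\setminus\mathcal X)\le c(\mathcal X)+c(\mathcal Y).\tag{3.1}$$
A *disc* is a nonempty set of inner faces which is connected in the dual map and has a connected complement. By planar duality, discs are the sets of faces enclosed by cycles, and $c$ is then the length of the cycle.

A *split* of $\mathcal X$ is a partition into two nonempty parts, both satisfying $c\le c(\mathcal X)$, with at least one strict inequality. A nonempty set with no split is *taut*. This is a variant of the notion of well-linked set in graph theory; compare the next lemma with [10, Lemma 6.3].

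**Uncrossing lemma:** if $\mathcal X\subset\mathcal Z$ is taut, any split of $\mathcal Z$ can be turned into a split which does not divide $\mathcal X$, by moving only faces of $\mathcal X$.

*Proof:* let the split $(\mathcal P_1,\mathcal P_2)$ divide $\mathcal X$ into nonempty sets $\mathcal X_i=\mathcal X\cap\mathcal P_i$, which share a total length $\ell$. Set $a_i=c(\mathcal X_i)-\ell$ and assume $a_1\le a_2$. Since $c(\mathcal X)=a_1+a_2$, tautness gives $\ell>a_1$ or $\ell=a_1=a_2$.

Moving $\mathcal X_1$ into $\mathcal P_2$ decreases both $c(\mathcal P_1)$ and $c(\mathcal P_2)$ by at least $\ell-a_1\geq0$. The result is a split unless $\mathcal P_1=\mathcal X_1$. In that case $c(\mathcal Z)\le c(\mathcal P_2)-(\ell-a_1)$, which forces $\ell=a_1=a_2$. We may then move $\mathcal X_2$ instead, and $\mathcal P_2\ne\mathcal X_2$ because $\mathcal X$ has no split, Q.E.D.

**Union lemma:** if two taut sets $\mathcal X,\mathcal Y$ have a common face, then $\mathcal Z=\mathcal X\cup\mathcal Y$ is taut and $c(\mathcal Z)\le\max(c(\mathcal X),c(\mathcal Y))$.

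*Proof:* we may assume that neither set contains the other. If $c(\mathcal X\cap\mathcal Y)$ were smaller than both $c(\mathcal X)$ and $c(\mathcal Y)$, tautness would give $c(\mathcal X\setminus\mathcal Y)>c(\mathcal X)$ and $c(\mathcal Y\setminus\mathcal X)>c(\mathcal Y)$, contradicting (3.1). So, say, $c(\mathcal X\cap\mathcal Y)\ge c(\mathcal X)$, and (3.1) yields $c(\mathcal Z)\le c(\mathcal Y)$.

If $\mathcal Z$ has a split, the uncrossing lemma provides one with a part $\mathcal P\subset\mathcal Y\setminus\mathcal X$. Then $c(\mathcal P)\le c(\mathcal Z)\le c(\mathcal Y)$. Applying (3.1) to $\mathcal Y$ and $\mathcal Z\setminus\mathcal P$ gives
$$c(\mathcal Y\setminus\mathcal P)-c(\mathcal Y)\le c(\mathcal Z\setminus\mathcal P)-c(\mathcal Z).$$
Hence $(\mathcal P,\mathcal Y\setminus\mathcal P)$ is a split of $\mathcal Y$, a contradiction, Q.E.D.

**Filling lemma:** every taut set $\mathcal X$ lies in a taut disc $\mathcal Z$ with $c(\mathcal Z)\le c(\mathcal X)$.

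*Proof:* a disconnected set has a split, so $\mathcal X$ is connected. Add to it the components of its complement which do not contain the outer face. We get a disc $\mathcal Z$ with $c(\mathcal Z)\le c(\mathcal X)$. If $\mathcal Z$ had a split, it would have one with a part $\mathcal P$ made of added faces. Such a part shares no edge with the complement of $\mathcal Z$, so $c(\mathcal Z\setminus\mathcal P)=c(\mathcal Z)+c(\mathcal P)>c(\mathcal Z)$, a contradiction, Q.E.D.

Call *block* a taut disc with $c\le d$. By the last two lemmas, the maximal blocks are pairwise disjoint, and every inner face with $c\le d$ lies in one of them. A map is *reduced* if the interior of the cycle bounding any block is a face. In a reduced map, a taut set with $c\le d$ is therefore a single face bounded by a cycle.

### 3.2. The basic substitution relation

We assume (1.4) from now on. In particular $2g>d$. Let $\mathcal D\subset\{g,\dots,d\}$ be the set of allowed degrees not exceeding $d$. A *long letter* is a triple $\alpha=(a,a',\ell)$, with $a,a'\in\mathcal D$ and $\ell$ an integer, such that $c=a+a'-2\ell$ satisfies
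$$d-3\le c\le d,\qquad c\ge\max(a,a'),\qquad c>\min(a,a').$$
Its length is $|\alpha|=\ell$ and its conjugate is $\bar\alpha=(a',a,\ell)$. Its sign $\sigma_\alpha$ is $-1$ if $c\ge d-1$, and $+1$ otherwise. We add a letter $M=\bar M$ of length $1$ and sign $+1$. Since $\ell\ge g-\lfloor d/2\rfloor>d/3$, a word of total length at most $d$ contains at most two long letters.

In a *decorated map*, the two sides of each edge carry conjugate letters, which give the edge its length and its sign. Following a face, kept on the right, we read a cyclic word, whose total length we call the degree of the face. Let $\mathcal W$ be the finite set of nonempty cyclic words of length at most $d$. The weight of a decorated map is the product of:

- the signs of its edges;
- a variable $X_w$ per inner face with word $w\in\mathcal W$;
- the weight $X_{M^j}=x_j$ per inner face with word $M^j$, $j>d$.

All other inner faces are forbidden. Let $\tau(w)$ be the generating function of decorated maps whose outer face reads $w$ from the root, and let $\tau^{\rm red}(w)$ be that of the reduced ones. We extend $\tau$ linearly.

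For $w\in\mathcal W$, let $I_w$ count the maps which consist of one block, with the word $w$ on the inner side of its boundary, starting from the root. The signs of the boundary edges are omitted in $I_w$.

**Substitution lemma:** $\tau$ is obtained from $\tau^{\rm red}$ by the substitution $X_w\to I_w$, $w\in\mathcal W$.

*Proof:* take a map $\mathcal M^\circ$ whose inner faces of degree at most $d$ are bounded by cycles. Glue in each of these faces a block with the same word, using a canonical rule to place its root. Call $\mathcal M$ the result and $\mathcal X_1,\dots,\mathcal X_r$ the glued blocks. Sets of faces of $\mathcal M^\circ$ correspond to sets of faces of $\mathcal M$ dividing no $\mathcal X_i$. This correspondence preserves $c$ and discs, and it preserves tautness by the uncrossing lemma.

If the $\mathcal X_i$ are the maximal blocks of $\mathcal M$, any block of $\mathcal M^\circ$ lies in some $\mathcal X_i$, hence equals it. So $\mathcal M^\circ$ is reduced.

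Conversely, let $\mathcal M^\circ$ be reduced. A maximal block of $\mathcal M$ contains each $\mathcal X_i$ which it meets. It is thus a block of $\mathcal M^\circ$, hence one of the $\mathcal X_i$. As every $\mathcal X_i$ lies in a maximal block, the $\mathcal X_i$ are exactly the maximal blocks.

Therefore erasing the interiors of the maximal blocks, and gluing blocks into a reduced map, are inverse weight-preserving operations, Q.E.D.

The linear part of $I_w$ is $X_w$ plus variables attached to longer words, so the substitution is invertible. We fix the $X_w$, as power series in the $x_j$, by
$$I_w=\begin{cases}x_{|w|}&\text{if $|w|\in\mathcal D$ and all long letters of $w$ have first entry $|w|$,}\\0&\text{otherwise.}\end{cases}\tag{3.2}$$

### 3.3. Cancellation of the remaining short cycles

The signs were chosen as in the cluster method of Goulden and Jackson [11], for the following purpose.

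**Cancellation lemma:** under (3.2), $\tau$ counts $d$-facial decorated maps, with the right-hand side of (3.2) as face weights. All long edges of these maps are incident to the outer face. In particular $\tau(M^n)=F_n$.

*Proof:* by the substitution lemma, $\tau$ counts reduced maps with these weights. In such a map, every nonempty set of inner faces has $c\ge g$. Indeed, a minimal counterexample would be taut, hence a face of degree less than $g$.

Call *contact* a pair $\{f,f'\}$ of inner faces with $c\le d$. A contact is not taut, so $f$ and $f'$ are bounded by cycles, of lengths $a,a'$ with $c\ge\max(a,a')$ and $c>\min(a,a')$. They share a length $\ell=(a+a'-c)/2$, with $d/3<\ell\le d/2$. The complement of the pair is connected, as otherwise $c\ge2g>d$. The shared edges thus form a path whose internal vertices have degree 2. This path contains at most one long edge.

We may replace this path by any other path of length $\ell$ whose long edge, if any, shows a letter $(a,a',\cdot)$ to $f$. This changes neither the function $c$ nor the face weights, and the map stays reduced. Let $\ell_0$ be the least integer with $a+a'-2\ell_0\le d$. The possible paths have no long edge, one of length $\ell_0$, or one of length $\ell_0+1$. Their signs add up to
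$$1-(\ell-\ell_0+1)+(\ell-\ell_0)=0 .$$
Replacements at distinct contacts are independent, so only maps without contacts contribute.

In these maps no long edge separates two inner faces, since it would create a contact. Moreover, a minimal set with at least two faces and $c\le d$ would split into two single faces, and be a contact. So there is no such set, and the map is $d$-facial. Conversely, a $d$-facial map is reduced, and it has no contact because contacts are discs, Q.E.D.

If the outer word has length at most $d$, a $d$-facial map is a tree, or a single face with trees grafted outside it. There are $\langle x^jU_k\rangle_0$ ways of grafting trees on one side of a path of $k$ edges so as to get a contour of length $j$. By orthonormality we obtain, for words of length at most $d$ and $\alpha=(a,a',\ell)$,
$$F_n={\rm Cat}(n/2)+\sum_{a\in\mathcal D}\binom{n}{(n-a)/2}x_a,\tag{3.3}$$
$$\tau\big(\alpha\,U_j(M)\big)=\sigma_\alpha\,x_{a'}\,\delta_{\ell+j,a'},\tag{3.4}$$
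$$\tau\big(\alpha\,U_i(M)\,\beta\,U_j(M)\big)=\sigma_\alpha\,\delta_{\beta,\bar\alpha}\,\delta_{i+j,0}+\sigma_\alpha\sigma_\beta\,x_{a'}\,\delta_{\ell+|\beta|+i+j,a'}\,\mathbf 1_{\beta\text{ has second entry }a'}.\tag{3.5}$$
The binomial coefficient vanishes unless its lower index is a nonnegative integer.

## 4. Elimination of the long edges

Let the $X_w$ be free variables again, and define the brackets by $\langle x^n\rangle=\tau(M^n)$. Tutte's removal of the root edge gives, for any letter $\alpha$ and any word $P$,
$$\sigma_\alpha\,\tau(P\bar\alpha)=\sum_{P=P'\alpha P''}\tau(P')\tau(P'')+\sum_wX_{\alpha w}\,\tau(Pw).\tag{4.1}$$
As faces contain at most two long letters, we can eliminate them as one does in the $O(n)$ model [12]. Introduce the vector and the matrix, indexed by long letters,
$$Q_\alpha(x)=\sum_jX_{\alpha M^j}x^j,\qquad K_{\alpha\beta}(x,y)=-\sigma_\alpha\delta_{\beta,\bar\alpha}+\sum_{i,j}X_{\alpha M^i\beta M^j}\,x^iy^j .$$
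We have $K(x,y)^T=K(y,x)$, and $K$ is invertible as a power series in the $X_w$. Set
$$\psi(x)=-K(x,x)^{-1}Q(x),\qquad V(x)=\frac{x^2}2-\sum_{j\le d}\frac{X_{M^j}}jx^j+\frac12\,Q(x)^TK(x,x)^{-1}Q(x).$$

For $\alpha$ long and $P=p(M)$, (4.1) reads $\sum_\beta\tau\big(p(M)K_{\alpha\beta}(M,M)\beta\big)=-\langle pQ_\alpha\rangle$. Hence
$$\tau\big(\beta\,p(M)\big)=\langle p\,\psi_\beta\rangle.\tag{4.2}$$
Next, define linear forms by $\Theta_{\beta\gamma}[x^iy^j]=\tau(\gamma M^i\beta M^j)$. Taking $P=M^j\gamma M^i$ gives, for any polynomial $h(x,y)$,
$$\sum_\beta\Theta_{\beta\gamma}[hK_{\alpha\beta}]=-\langle h(x,x)\,Q_\alpha\psi_\gamma\rangle-\delta_{\alpha\gamma}\langle\!\langle h\rangle\!\rangle .$$
Inverting $K$, we find
$$\Theta_{\beta\gamma}[h]=\langle h(x,x)\,\psi_\beta\psi_\gamma\rangle-\langle\!\langle h\,(K^{-1})_{\beta\gamma}\rangle\!\rangle.\tag{4.3}$$

Finally, take $\alpha=M$ and $P=M^n$ in (4.1). Faces with one long letter contribute $\langle x^nQ'^{\,T}\psi\rangle$. Faces with two contribute
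$$\sum_{\alpha,\beta}\Theta_{\beta\alpha}[x^n\partial_xK_{\alpha\beta}]=\frac12\Big\langle x^n\,\psi^T\,\frac{dK(x,x)}{dx}\,\psi\Big\rangle-\langle\!\langle x^n\,\partial_x\log\det K\rangle\!\rangle .$$
The two single brackets add up to $-\frac12\langle x^n\,(Q^TK(x,x)^{-1}Q)'\rangle$. This proves (1.5).

Equation (1.5) expresses $F_{n+1}$ as $\sum F_iF_j$ plus terms of higher order in the weights. It therefore determines the $F_n$ in terms of the $X_w$ and the $x_j$, $j>d$. Then (4.2)–(4.3) give $\tau(w)$ for all $w\in\mathcal W$.

It remains to see that these values determine the $X_w$. The linear part of $\tau^{\rm red}(w)$ is $\pm X_{w^*}$, where $w^*$ is the reversed conjugate of $w$, plus variables attached to shorter words. By the substitution lemma, $(X_w)\mapsto(\tau(w))$ thus has an invertible Jacobian at the origin. Hence (3.3)–(3.5) have a unique solution without constant terms, and Theorem 3 is proved.

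## 5. The algebraic case

Here $d=2b+1\ge5$ and $\mathcal D=\{d-1,d\}$, so (1.4) holds. The only long letters are $A=(d,d-1,b)$ and $\bar A$, of sign $-1$. Conditions (3.3)–(3.5) give (1.2) and
$$\tau(AM^j)=-u\,\delta_{j,b}\quad(j\le b+1),\qquad\tau(AA)=u,\qquad\tau(AAM)=0.\tag{5.1}$$
It suffices to treat bounded face degrees, since a monomial involves finitely many $x_j$.

### 5.1. Reduction to a loop model

We claim that $X_w=0$ whenever $w$ has length $d$ and contains $\bar A$. Set these variables to zero, and consider a disc of perimeter $d$ with $\bar A$ on the inner side of its boundary. The face carrying this letter has degree at most $2b$, of which at least $b$ lies on the boundary. Separating it from the other faces is a split. Hence $I_w=0$ for these words, as (3.2) requires. The other equations of (3.2) can be solved in the remaining variables, and the claim follows by uniqueness.

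Thus $\deg Q_A\le b+1$, $\deg Q_{\bar A}\le b$ and
$$K=\begin{pmatrix}X_{AA}+X_{AAM}(x+y)&1+X_{A\bar A}\\1+X_{A\bar A}&X_{\bar A\bar A}\end{pmatrix}.$$
It follows that there are series $\eta$ and $\kappa$ without constant term such that $\det K$ is proportional to $1-\eta(x+y)$, and
$$(K^{-1})_{AA}=\frac{-\kappa}{1-\eta(x+y)} .$$
Moreover, $(1-2\eta x)\psi_A$ is a polynomial of degree at most $b+1$.

Let us compute $\psi_A$. By (1.2), $U_b$ and $q$ are orthogonal for $\langle\cdot\rangle$ to all polynomials of smaller degree. Also $\langle x^bU_b\rangle=1+u$ and $\langle x^{b+1}U_b\rangle=z$. Put $\rho=\pi_0/\pi_1$ and
$$\varphi_\theta(x)=\frac{\theta U_b(x)-\rho(\theta)q(x)}{1-\theta x}.$$
Expanding the denominator, we get
$$\langle x^j\varphi_\theta\rangle=\theta^{b+1-j}(\pi_0-\rho\pi_1)=0\quad(j\le b),\qquad\langle x^{b+1}\varphi_\theta\rangle=-(1+u).$$
Consequently $\langle(1-\theta x)\varphi_\theta\varphi_{\theta'}\rangle=(1+u)\rho(\theta)$. Exchanging $\theta$ and $\theta'$, subtracting, and letting $\theta'\to\theta$ gives $\langle x\varphi_\theta^2\rangle=-(1+u)\rho'(\theta)$.

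From now on $\theta=2\eta$ and $\bar u=u/(1+u)$. We have
$$\psi_A=-\bar u\,(U_b+v\varphi_\theta).$$
Indeed, the right-hand side has the required form and satisfies the first condition in (5.1). This characterizes it, as the matrix $\langle x^{i+j}/(1-\theta x)\rangle_{0\le i,j\le b+1}$ is invertible. The above brackets then yield
$$\langle(1-\theta x)\psi_A^2\rangle=u-\bar u\,G(\theta),\qquad\langle x\psi_A^2\rangle=\bar u\,G'(\theta).$$

By symmetry, $\langle\!\langle(1-\theta x)/(1-\eta(x+y))\rangle\!\rangle=1$. So (4.3) turns the relation $\tau(AA)-\theta\tau(AAM)=u$ into $\kappa=\bar uG(\theta)$. It then turns $\tau(AAM)=0$ into the first equation of (1.3).

To identify $V$, write $\psi_A$ as a polynomial of degree at most $b$ plus $\psi^*x^{b+1}/(1-\theta x)$. By (3.4) we have $\langle q\psi_A\rangle=uv$, so $\psi^*=uv/\pi_1(\theta)$. Since $\kappa\ne0$ we have $X_{\bar A\bar A}\neq0$, and completing the square gives
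$$Q^TK(x,x)^{-1}Q=\frac{Q_{\bar A}^2}{X_{\bar A\bar A}}-\frac{(1-\theta x)\psi_A^2}{\kappa}.$$
Up to a polynomial of degree at most $d$, half of this is $-e\,x^{d+1}/(1-\theta x)$, with $e=(\psi^*)^2/(2\kappa)$. This is the second equation of (1.3).

Therefore (1.5) takes the form
$$\sum_{i+j=n-1}F_iF_j=\langle x^n\Gamma(x)\rangle-\Big\langle\!\!\Big\langle\frac{\eta\,x^n}{1-\eta(x+y)}\Big\rangle\!\!\Big\rangle,\qquad\Gamma(x)=x-\sum_{j=1}^d\tilde X_jx^{j-1}-\Phi'(x),\tag{5.2}$$
for some series $\tilde X_j$ without constant term.

### 5.2. Solving the loop equation

Equation (5.2) is that of the $O(1)$ loop model with a rational potential. Its solution on a three-sheeted surface is classical [12, 13], and we derive the form that we need. Regard $\tilde X_j,\eta,e$ and the $x_j$ with $j>d$ as small independent complex parameters. As (5.2) has a unique power series solution with $F_0=1$, it is enough to exhibit one.

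Put $\lambda=\eta/(1-2S\eta)$, with $(R,S)$ near $(1,0)$. Let $N(\zeta)=\sum_{k\geq0}N_k\zeta^{-k-1}$ be the negative part of the Laurent expansion of $\Gamma(\xi(\zeta))$ on $|\zeta|=1$. For $k\ge d-1$, $N_k$ is as in Sect. 1.3. Set
$$\hat N(\zeta)=N(\zeta)+N(1/\lambda-\zeta),\qquad\Omega(\zeta)=\Gamma(\xi(\zeta))-\hat N(\zeta).$$
The function $\Omega$ is holomorphic in the unit disc. We fix $R$ and $S$ by $\Omega(0)=0$ and $\Omega'(0)=1/R$. The implicit function theorem applies, since $\Omega=\zeta+S$ when the parameters vanish.

On the unit circle we have $|\xi|<3$. By the argument principle, each $x$ with $|x|>3$ has exactly one preimage $\zeta_1$ in the unit disc. The function $W(x)=\Omega(\zeta_1)$ is then holomorphic for $|x|>3$, with $W\sim1/x$. We show that the coefficients of $W=\sum_nF_nx^{-n-1}$ solve (5.2). By continuity we may assume $\eta\ne0$.

The function $\xi$ has degree 3. The involution $\zeta\mapsto1/\lambda-\zeta$ preserves $\hat N$ and sends $x=\xi(\zeta)$ to $\bar x=1/\eta-x$. When $|x|$ and $|\bar x|$ exceed 3, the preimages of $x$ are $\zeta_1$, a point $\zeta_3$ in the image of the unit disc under the involution, and a point $\zeta_2$ outside both discs. We have
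$$\hat N(\zeta_1)=\Gamma(x)-W(x),\qquad\hat N(\zeta_3)=\Gamma(\bar x)-W(\bar x).$$

The poles of $\hat N$ lie in the two discs, above $x=\infty$ and $x=1/(2\eta)$. So the rational function $\sum_i\hat N(\zeta_i)-\Gamma(x)-\Gamma(\bar x)$ has no pole. It vanishes at infinity, hence identically, which means that
$$\hat N(\zeta_2)=W(x)+W(\bar x).$$

The product $\hat N(\zeta_1)\hat N(\zeta_2)$ is symmetric in the two preimages other than $\zeta_3$, so it extends holomorphically to $|x|<4$. Therefore $W(x)^2-(\Gamma(x)-W(\bar x))W(x)$ has no negative powers in its Laurent expansion on $3<|x|<4$. This is exactly (5.2).

Changing variables, we find $F_n=-[\zeta^{-1}]\,\xi^n\xi'\,\Omega$. The term $\xi^n\Gamma(\xi)\xi'$ is a derivative along the unit circle, so $F_n=[\zeta^{-1}]\,\xi^n\xi'\hat N$. This is (1.1).

### 5.3. Uniqueness and algebraicity

Let us linearize (1.2)–(1.3) in the auxiliary series, at zero weights. The last equation gives $\delta e=0$. The previous one gives $\delta F_1+\delta\lambda=0$, hence $\delta\lambda=0$ by (1.2).

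For $\lambda=e=0$, (1.1) says that
$$\big\langle R^{k/2}U_k\big((x-S)/\sqrt R\big)\big\rangle=N_k.$$
With $F_0,\dots,F_d$ fixed, it follows for $k\le d$ that $\delta N_0=0$, that $\delta N_k=-\delta S$ for odd $k$, and that $\delta N_k=-\delta R$ for even $k\ge2$. Since $N_{d-1}=N_d=0$, all variations vanish. The Jacobian is invertible, which proves uniqueness.

For algebraicity, note that $N$ is a sum of polar parts of a rational function. It is thus algebraic in $\zeta,R,S$ and the parameters of Sect. 5.2. Algebraic analytic germs are stable under composition, differentiation and the implicit function theorem. So $R$, $S$ and $F(t)$ are algebraic in these parameters, and so are $\pi_0$, $\pi_1$ and $\langle\Gamma\rangle$. By (5.2) at $n=0$, the double bracket in (1.3) equals $(\langle\Gamma\rangle-\eta)/(2\eta^2)$.

Equations (1.2)–(1.3) are therefore algebraic equations for $\tilde X_j$, $\eta$ and $e$. Their Jacobian is invertible. Indeed $\delta e=\delta\eta=0$ as above, and (5.2) then gives $\sum_j\langle x^{n+j-1}\rangle_0\,\delta\tilde X_j=0$ for $0\le n<d$, which forces $\delta\tilde X_j=0$. The parameters are thus algebraic in the face weights, and Theorem 1 is proved.

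## 6. The transcendental case

Write $d=2L+m$ with $m\in\{2,3\}$. The two degrees in Theorem 2 are $2L+1$ and $d+2$. For $d=8$ or $d\ge10$ we have $L\ge3$ and $3L>d$, so (1.4) holds. The only long letter is $B=\bar B=(2L+1,2L+1,L)$, of sign $-1$. Hence $K$ is a symmetric polynomial of total degree at most $m$, and $Q$ is a polynomial of degree at most $L+m$.

We shall show that $W(x)=F(1/x)/x$ acquires arbitrarily many branches as $u\to0$. The mechanism, an infinite reflection group acting on the branches, is known for other matrix models [14].

### 6.1. The kernel for small $u$

By (4.2)–(4.3), conditions (3.4)–(3.5) read
$$\langle U_j\psi\rangle=-u\,\delta_{j,L+1}\qquad(j\le L+m),\tag{6.1}$$
$$\Big\langle\!\!\Big\langle\frac{U_i(x)U_j(y)}{K(x,y)}\Big\rangle\!\!\Big\rangle=\delta_{i+j,0}-u\,\delta_{i+j,1}+\langle U_iU_j\psi^2\rangle\qquad(i+j\le m).\tag{6.2}$$
Note that $F_n={\rm Cat}(n/2)$ for $n\le6$, by (3.3).

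At $u=0$, (6.1) places $Q$ in the kernel of the nondegenerate form $\langle pp'/K(x,x)\rangle$ on polynomials $p,p'$ of degree at most $L+m$. So $Q=O(u)$. In the same way, (6.2) gives $K=1$ at $u=0$. Its terms of order $u$ then give
$$K=1+u(x+y)+u^2K_2(x,y)+O(u^3).$$

We need the top coefficients of $K_2$. At $u=0$, all inner faces have degree $d+2$. Then $F_{d+2}={\rm Cat}(d/2+1)+k$, where $k=s+O(s^2)$ has nonnegative coefficients. Also $F_n={\rm Cat}(n/2)$ for $n\le d+1$. By parity, this last identity is exact for even $d$, and holds modulo $s^2$ for odd $d$. For odd $d$, the next paragraph is to be read modulo $s^2$.

Since $U_jU_{L+1}$ has degree at most $d+1$ for $j\le L+m$, (6.1) gives $\psi=-uU_{L+1}+O(u^2)$. For $i+j=m$, the terms of order $u^2$ in (6.2) give
$$[x^iy^j]\big((x+y)^2-K_2\big)=\langle U_iU_jU_{L+1}^2\rangle_0+k .$$
The bracket on the right is $0$ for $m=3$, and $\binom2i$ for $m=2$. Hence $[x^iy^j]K_2=-k$ for all $i+j=m$.

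We now choose a limit $\varepsilon\to0$ and a polynomial $P$ as follows:

- for $m=2$, we fix a small $s>0$ and take $u=\varepsilon$, with $P(Y)=Y+Y^2-kY^3$;
- for $m=3$, we let $s\to0^+$ and take $u=s^2$, $\varepsilon=s^{5/3}$, with $P(Y)=Y-Y^4$.

In both cases $P$ has simple zeros, and the above expansion gives
$$K\Big(\frac Y\varepsilon,\frac{Y'}\varepsilon\Big)\longrightarrow\frac{P(Y)-P(Y')}{Y-Y'}.\tag{6.3}$$
Put $\tilde V(x)=V(x)-s\,x^{d+2}/(d+2)$. Away from the zeros of $P'$, we have $V(Y/\varepsilon)=O(\varepsilon^{-d}+u^2\varepsilon^{-d-m})$. Therefore, locally uniformly there,
$$-\frac{(d+2)\,\varepsilon^{d+2}}s\ \tilde V(Y/\varepsilon)\longrightarrow Y^{d+2}.\tag{6.4}$$

### 6.2. Crossing a cut

The number of decorated maps grows at most exponentially with the number of edges. For small $u$ and $s$, the $I_w$ and hence the $X_w$ converge, and $|F_n|\le r^n$ for some constant $r$. So $W$ is holomorphic for $|x|>r$, and (1.5) holds numerically.

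By (6.3), there is $r'>0$ such that, for small $\varepsilon$, $K$ does not vanish when $|x|,|y|\le r'/\varepsilon$. Let $\Lambda(x)$ be the sum of $\tilde V'(x)$ and of the bracket of $\partial_xK/K$ in the variable $y$. It is holomorphic for $|x|<r'/\varepsilon$. The coefficient of $y^m$ in $K$ is a nonzero constant, so factoring $K$ gives
$$\Lambda(x)\,dx=d\tilde V(x)+\sum_{y:\,K(x,y)=0}W(y)\,dy,\tag{6.5}$$
with $m$ terms in the sum.

Equation (1.5) says that $W^2-\Lambda W$ has no negative powers of $x$. Hence $(W-\Lambda/2)^2$ is holomorphic for $|x|<r'/\varepsilon$. Call its zeros of odd order *branch points*. They lie in $|x|\le r$. There is at least one, since otherwise $W$ would be entire with $W\sim1/x$. Along a loop in the disc $|x|<r'/\varepsilon$, the function $W$ returns as $W$ or as $\Lambda-W$, according to the parity of the total winding number around the branch points.

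### 6.3. Counting branches

Let $Y_0(p),\dots,Y_m(p)$ be the roots of $P(Y)=p$, with $Y_0(0)=0$. Choose a closed disc $\mathbb D$ centered at $0$, free of critical values of $P$, on which $|Y_0|<r'$. Fix a base point $p_0\ne0$ inside $\mathbb D$. Loops avoiding $0$ and the critical values permute the $Y_i$ transitively, because $P(Y)-p$ is irreducible.

Call a function $\gamma(p)$, depending on $\varepsilon$, *admissible* if it is obtained from $Y_0/\varepsilon$ by finitely many of the following operations:

- continuation along a fixed loop avoiding the critical values of $P$;
- replacement of $\gamma$ by a root $y$ of $K(\gamma,y)=0$.

Away from critical values, the roots of the limit in (6.3) are simple. So, for small $\varepsilon$, an admissible $\gamma$ is holomorphic on $\mathbb D$ and along any fixed such loop, and $\varepsilon\gamma$ converges uniformly there to some $Y_i$. We call $i$ the *type* of $\gamma$.

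**Branching lemma:** let $\omega_0=W(Y_0/\varepsilon)\,d(Y_0/\varepsilon)$. For every $J$, there is a sequence $\varepsilon\to0$ along which $\omega_0$ has analytic continuations $\omega_1,\dots,\omega_J$ at $p_0$ of the form
$$\omega_j=\sum_\gamma n_\gamma\,W(\gamma)\,d\gamma+\sum_\gamma h_\gamma\,d\tilde V(\gamma).$$
The sums are finite, the $\gamma$ are admissible, and the coefficients are integers independent of $\varepsilon$. The totals $H_j=\sum h_\gamma$ satisfy $0=H_0<H_1<\dots<H_J$, and $\sum n_\gamma=1+(m-2)H_j$.

*Proof:* suppose that $\omega_j$ is constructed. Since $m\ge2$, we have $\sum n_\gamma>0$. So the $n_\gamma$ of some type $i$ have a positive sum. Continue $\omega_j$ along a loop which avoids $0$ and the critical values, and sends $Y_i$ to $Y_0$. No root vanishes along this loop, so all $|\gamma|$ stay larger than $r$ and the form keeps its shape. We may thus assume $i=0$.

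Now consider loops within $\mathbb D$ avoiding the finitely many points where some $\gamma$ of type $0$ equals a branch point. The terms $d\tilde V(\gamma)$ are single-valued on $\mathbb D$, and so are the terms $W(\gamma)d\gamma$ of nonzero type. For $\gamma$ of type $0$, a loop either preserves $W(\gamma)$ or flips it into $\Lambda(\gamma)-W(\gamma)$. This defines a character of the group of loops, with values $\pm1$. It is nontrivial, since by Rouché's theorem $\gamma$ takes each branch value exactly once in $\mathbb D$.

These characters factor through a common finite group, and each equals $-1$ on half of it. By averaging, some loop flips a set of terms whose coefficients $n_\gamma$ have a sum $\nu>0$. By (6.5), this loop increases $\sum h_\gamma$ by $\nu$ and $\sum n_\gamma$ by $(m-2)\nu$. Passing to a subsequence makes the flipped set independent of $\varepsilon$, Q.E.D.

It remains to check that these branches are distinct. Near $p_0$, the terms $W(\gamma)d\gamma$ stay bounded. After the rescaling (6.4), $\omega_j$ therefore tends to $d\sum_iH_{j,i}Y_i^{d+2}$, for integers $H_{j,i}$ with $\sum_iH_{j,i}=H_j$.

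If two of these limits were equal, some combination $\sum_ic_iY_i^{d+2}$ with $\sum_i c_i\ne0$ would be constant. Averaging over the transitive monodromy group, $\sum_iY_i^{d+2}$ would be constant too. But
$$\frac1{d+2}\sum_iY_i^{d+2}=\begin{cases}-[t^{d+2}]\log\big(1-(t+t^2-p\,t^3)/k\big)&(m=2),\\ -[t^{d+2}]\log\big(1-(t^3-p\,t^4)\big)&(m=3).\end{cases}$$
This is a polynomial in $-p$ in which all contributions are nonnegative. It is clearly nonconstant for $m=2$. It is also nonconstant for $m=3$, because $d-2\geq9$ is a sum of 3's and 4's.

Hence, for every $J$, there are arbitrarily small $\varepsilon$ for which $\omega_0$ has more than $J$ distinct continuations.

Suppose finally that $F(t)$ is a root of an irreducible polynomial in $(F,t,u,s)$, of degree $\Delta$ in $F$. Its coefficients in $\mathbb C[u,s]$ have finitely many common zeros. For all small $\varepsilon$, $W$ is then algebraic of degree at most $\Delta$ over $\mathbb C(x)$, and $\omega_0$ has at most $(m+1)\Delta$ continuations. This contradiction proves Theorem 2.

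## 7. Discussion

In dual terms, the cycles that we control are edge cuts of size at most $d$ in a graph of edge-connectivity at least $g$. Condition (1.4) is essentially $d<6g/5$, the same threshold as in Benczúr's representation of near-minimum cuts [15]. Beyond it, a face may carry three long letters, chains can branch, and the elimination of Sect. 4 no longer applies. We have no closed system in that range, which is also why Theorem 2 leaves out $d=4,5,6,7,9$.

Theorem 2 concerns the series $F(t)$, which gathers all outer degrees. We have not proved that an individual $F_n$ is transcendental in the face weights. Finally, our derivation of Theorem 1 relies on signed cancellations, and it would be interesting to interpret $R$, $S$ and $\lambda$ in terms of slices.
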